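\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\def\mm{{\bf m}}
\def\pp{{\bf p}}
\def\A{{\cal A}}
\def\T{{\cal T}}
\def\Cut{{\rm Cut}}
\def\Skel{{\rm Skel}}
\def\ve{\varepsilon}
\def\ga{\gamma}
\def\ov{\overline}
\def\cq{\hfill$\square$\par\medskip}
\def\proof{\noindent{\bf Proof:}\hskip10pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bf CUT LOCI OF ALL POINTS AND ALL CLOSED SETS IN THE BROWNIAN MAP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Le Gall described the cut locus of a typical point of the Brownian map. We treat all points, and more generally all closed sets $K$, at once. Almost surely, the cut locus of every $K$ has Hausdorff dimension exactly $2$. Its number of branches at any point equals the number of directions in which shortest paths to $K$ leave or enter this point. Outside a discrete set, at most three such paths leave a point in different directions. We also determine exactly which points have a cut locus that is a tree. Finally, the union of the cut loci of all points has dimension $3$, which answers a question of Angel, Kolesnik and Miermont.
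\end{abstract}

\section{Introduction}

The purpose of this work is to describe the cut locus of an arbitrary source in the Brownian map $(\mm,D)$, the random metric sphere obtained as the scaling limit of large planar maps \cite{LG13,Mi}. For the root $\rho$, this was done by Le Gall \cite[Theorem 1.4]{LG10}. The points joined to $\rho$ by several geodesics form a dense set $\Skel$ homeomorphic to a real tree. The number of geodesics from $y\in\Skel$ to $\rho$ is the number of components of $\Skel\setminus\{y\}$, and it is at most $3$. By re-rooting, the same holds for almost every point in place of $\rho$. We give a version of this theorem in which no source is excluded.

We first need some definitions. Geodesics are shortest paths parametrized by arc length. Two geodesics starting from $y$ have the same {\it germ} if they agree on some interval $[0,\ve]$, $\ve>0$. A point is a {\it $k$-star} if geodesics with $k$ different germs start from it. Let $K$ be a closed set with $\varnothing\ne K\ne\mm$. A {\it $K$-geodesic} from $y\notin K$ is a geodesic of length $D(y,K)$ from $y$ to a point of $K$. Let $m_K(y)$ be the number of germs of $K$-geodesics from $y$. The cut locus of $K$ is
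$$\Cut(K)=\{y\in\mm\setminus K: m_K(y)\geq 2\}.$$
The set $\Cut(x):=\Cut(\{x\})$ is the strong cut locus of \cite{AKM}, and $\Cut(\rho)=\Skel$.

A $K$-geodesic may also pass through $y$ at a positive time. Running it backwards from this time gives an {\it incoming} germ at $y$, and we let $i_K(y)$ be the number of such germs. A {\it fork} of $K$ is a point with $m_K(y)\geq2$ and $i_K(y)\geq1$, that is, a point where $K$-geodesics branch. The root has no forks. Finally, the {\it order} of $\Cut(K)$ at $y$ is the largest number of arcs in $\Cut(K)\cup\{y\}$ that start from $y$ and are otherwise disjoint. We write $\dim$ for Hausdorff dimension.

\begin{theorem}\label{main}
Almost surely, the following holds for every closed set $K$ with $\varnothing\neq K\neq\mm$.
\begin{description}
\item{\rm(i)} $\dim(\Cut(K)\cap O)=2$ for every nonempty open set $O\subset\mm\setminus K$.
\item{\rm(ii)} At every $y\notin K$, the order of $\Cut(K)$ equals $m_K(y)+i_K(y)$.
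\item{\rm(iii)} Neither the forks nor the points where $m_K\geq4$ accumulate outside $K$. The points where $m_K=3$ form a countable dense subset of $\mm\setminus K$.
\item{\rm(iv)} $\Cut(K)$ is locally arcwise connected, and its intersection with each component of $\mm\setminus K$ is arcwise connected. Every fork lies on a Jordan curve contained in $\Cut(K)$. A Jordan curve in $\Cut(K)$ that contains no fork has points of $K$ on both sides.
\end{description}
\end{theorem}

When $K$ is a single point, we can say exactly when Le Gall's description remains valid. Let $X$ be the set of all $x\in\mm$ such that $\{x\}$ has a fork.

\begin{theorem}\label{points}
The following holds almost surely.
\begin{description}
\item{\rm(i)} The set $X$ is dense and $\dim X=2$.
\item{\rm(ii)} Let $x\notin X$. Then $\Cut(x)$ is the set of all points joined to $x$ by several geodesics, and it is homeomorphic to a real tree. The number of geodesics from $y\in\Cut(x)$ to $x$ is the number of components of $\Cut(x)\setminus\{y\}$.
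\item{\rm(iii)} Let $x\in X$. Then $\{x\}$ has one or two forks, $\Cut(x)$ is not a tree, and every point of some nonempty open set is joined to $x$ by several geodesics.
\item{\rm(iv)} $\bigcup_{x\in\mm}\Cut(x)$ is the set of all $2$-stars, and has dimension $3$.
\end{description}
\end{theorem}

\noindent{\bf Remarks.} (i) Angel, Kolesnik and Miermont \cite[Section 4.3.2]{AKM} asked whether the union of all strong cut loci has dimension $2$. Theorem \ref{points}(iv) gives a negative answer. It also shows that Theorem \ref{main}(i) cannot be proved by covering all cut loci with those of countably many typical points.

\noindent(ii) The exceptional points in Theorem \ref{main}(iii) cannot be removed. There exist $4$-stars \cite{LG22}, and if $K$ consists of four points at the same small distance from a $4$-star $y$, one on each arm, then $m_K(y)\geq4$. We do not decide whether $m_K(y)\geq4$ can occur when $K$ is a single point, a question on geodesic networks discussed in \cite{Da}. Nor do we find an exact Hausdorff gauge for the cut loci.

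\smallskip
On smooth surfaces, the equality between the number of branches of the cut locus and the number of geodesics goes back to Poincar\'e and Myers \cite{My}. Shiohama and Tanaka \cite{ST} studied cut loci of closed sets in Alexandrov surfaces. Geodesics do not branch in those settings, so forks do not occur there. Our decomposition of a neighbourhood into sectors is modelled on these works.

The main difficulty is the upper bound in Theorem \ref{main}(i). Near a given point, $D(\cdot,K)$ is the minimum of finitely many functions $D(\cdot,b_j)+c_j$, where the points $b_j$ are typical but the constants $c_j$ are arbitrary. We must therefore control the interface between two typical points for all delays simultaneously. The union of these interfaces has dimension at most $3$. Hence, in any small ball, the delays for which the interface has dimension larger than $2+\delta$ form a set of dimension less than $1$. If one delay were exceptional, it would be exceptional in arbitrarily many disjoint balls. By perturbing the metric, we shift the exceptional sets of these balls independently, and we conclude that they have no common point.

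The closest earlier results are those of \cite{AKM} and \cite{MQ}. In \cite{AKM} it is shown that any two strong cut loci agree outside a closed nowhere dense set of zero volume. It is also observed there that the set of points with several geodesics to $x$ can have interior points. The dimension $2$ was known for almost every $x$ \cite{LG10,AKM}. For all $x$ at once, the best bound we know of is $\dim\Cut(x)\leq3$, which follows from the bound of Miller and Qian \cite{MQ} on $2$-stars. We rely throughout on their strong confluence theorem. Mourichoux \cite{Mou} studied the interface between two typical points for a fixed or uniformly chosen delay, and raised the question of its behaviour as the delay varies. Perturbing the field to exclude ties between distances is a known method in Liouville quantum gravity \cite{MQ20,Gw}, and joint densities for ratios of distances are obtained in \cite{Cai}. Lemma \ref{transv} is a version of this method.

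Section 2 states the results that we use, and Section 3 contains some preliminary lemmas. Section 4 gives a covering estimate for $2$-stars. Section 5 presents the perturbation argument and its consequences, including the uniform bound on interfaces. Section 6 describes the cut locus near a point, and Section 7 proves the two theorems. We discard a single negligible set, which never depends on $K$, and we usually omit the words ``almost surely''.

\section{The Brownian map}

We write $B(x,r)$ and $\ov B(x,r)$ for open and closed balls. References to \cite{LG10} use the numbering of its arXiv version.

\subsection{The Brownian snake}

Our statements are invariant under scaling, so we may work under the excursion measure $\N_0$ of the Brownian snake \cite[Section 2]{LG22}. A Brownian excursion of duration $\sigma$ codes a real tree $\T$, with projection $\pi:[0,\sigma]\to\T$. We view $[0,\sigma]$ as a circle. The tree carries Brownian labels $Z$, which vanish at $\pi(0)$. We write $Z_s$ for the label of $\pi(s)$, and $Z_*=\min Z$. The Brownian map is a quotient $\Pi:\T\to\mm$. It is a compact geodesic space homeomorphic to the sphere \cite{LGP}. Set $\pp=\Pi\circ\pi$. The volume measure $\lambda$ is the image of Lebesgue measure under $\pp$. The root $\rho$ is the point with minimal label, and $D(\rho,\pp(s))=Z_s-Z_*$. We use the following facts.

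\begin{description}
\item{(B1)} The points $\rho$ and $\pp(0)$ are distributed as two independent points with law $\lambda/\sigma$ (\cite[Theorem 8.1]{LG10}, \cite[Proposition 3]{LG22}).
\item{(B2)} For each $\delta>0$, the maps $\pi$ and $\Pi$ are H\"older continuous with exponent $\frac12-\delta$, and $\pp$ with exponent $\frac14-\delta$. Moreover $\lambda(B(x,r))\leq Cr^{4-\delta}$ for all $x$ and $r$, with a random constant $C$ (\cite{LG10}, proof of Proposition 3.1 and Corollary 6.2).
\item{(B3)} Every path from $\Pi(v)$ to $\Pi(v')$ visits a point whose label is at most the minimal label on the segment of $\T$ between $v$ and $v'$ \cite[Lemma 3.4]{LG10}.
\item{(B4)} For $h<0$, we have $\N_0(Z_*\leq h)=3/(2h^2)$. Given the snake truncated at level $h$, its excursions below $h$, shifted to start from $0$, form a Poisson measure with intensity ${\cal Z}_h\N_0$. Here ${\cal Z}_h$ is the exit measure, which vanishes unless $Z_*\leq h$ \cite[Section 2.3]{LG22}.
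\end{description}

\subsection{Geodesics to typical points}

The following is proved in \cite[Sections 3, 4 and 7]{LG10}. The geodesics from $y$ to $\rho$ are the {\it simple geodesics} from the times $s\in\pp^{-1}(y)$. The simple geodesic from $s$ visits at time $t$ the point $\pp(s')$, where $s'$ is the first time after $s$, in cyclic order, at which $Z_{s'}=Z_s-t$. Any two geodesics to $\rho$ agree near $\rho$. The set $\Skel$ is the homeomorphic image under $\Pi$ of the set of non-leaves of $\T$, and each of its points has a single preimage in $\T$. It is dense and arcwise connected, and it has zero volume and dimension at most $2$. The images of branching points of $\T$ have three geodesics to $\rho$, and no point has more. No point of $\Skel$ is interior to a geodesic to $\rho$. In particular, distinct geodesics from a point to $\rho$ have different germs.

Let $a_1,a_2,\ldots$ be independent points with law $\lambda/\sigma$, and let $\A$ be the dense set that they form. By (B1), each $a\in\A$ can serve as the root, with its own coding by a snake. We write $\Skel(a)$ for the corresponding set $\Skel$. Two points $a,b\in\A$ are joined by a unique geodesic, whose length measure is denoted by $\ell_{ab}$.

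\subsection{Geodesics between arbitrary points}

We use the following results of Miller and Qian \cite[Theorems 1.1, 1.3, 1.4 and Corollary 1.8]{MQ}, which hold for all geodesics at once.

\begin{description}
\item{(G1)} If geodesics $\ga_n$ converge uniformly to a geodesic $\ga$, then any compact segment of the interior of $\ga$ is contained in $\ga_n$ for all large $n$.
\item{(G2)} If $\ga$ and $\ga'$ are geodesics, the interior times $t$ of $\ga$ such that $\ga(t)$ lies on $\ga'$ form an interval, possibly empty.
\item{(G3)} There is no $6$-star, and for $k\leq5$ the set of $k$-stars has dimension at most $5-k$. Equality holds for $k\leq4$ by \cite{LG22}.
\item{(G4)} The set of all interior points of geodesics has dimension $1$.
\end{description}

Two geodesics from the same point can only meet at equal times. So by (G2), if their germs differ, they are disjoint on some interval $]0,\ve]$. It also follows from (G2) that a segment lying in the interior of a geodesic is the only geodesic between its endpoints.

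\subsection{Weyl scaling}

If $\varphi$ is a continuous function, let $e^\varphi\cdot D$ be the length metric obtained by multiplying the length element of $D$ by $e^\varphi$.

\begin{description}
\item{(W)} There is a $\sigma$-finite measure ${\bf Q}$ on pairs $(D,\lambda)$, where $D$ is a geodesic metric on the Riemann sphere inducing its topology and $\lambda$ is a finite measure, with two properties. First, the law of the metric measure space under ${\bf Q}$ has the same null sets as the law of the Brownian map under $\N_0$. Second, for every smooth $\varphi$ with compact support in $\C\setminus\{0,1\}$, the map $(D,\lambda)\mapsto(e^\varphi\cdot D,e^{4\varphi}\lambda)$ preserves the ${\bf Q}$-null sets.
\end{description}

Indeed, take the suitably normalized $\sqrt{8/3}$-Liouville metric and measure of the Liouville field with three insertions of weight $\sqrt{8/3}$ at $0,1,\infty$. This field describes the quantum sphere with three marked points \cite{AHS17,AHS24}, whose metric measure space is the Brownian map (\cite{MS}, \cite[Corollary 1.4]{GM}). The map in (W) corresponds to adding $\sqrt6\,\varphi$ to the field \cite[Axiom III and Remark 1.5]{GM}. The field is the sum of a Gaussian free field, a deterministic function and an independent constant with a positive density. So this addition preserves null sets by the Cameron--Martin theorem.

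\section{Preliminary results}

Whenever a closed set $K$ is given, we write $\Omega=\mm\setminus K$ and $u=D(\cdot,K)$. The function $u$ decreases at unit speed along $K$-geodesics. If two $K$-geodesics meet, following one and then the other gives a $K$-geodesic. By (G3), $m_K+i_K\leq5$.

\begin{lemma}\label{stable}
Suppose that $\ga$ is the only geodesic from $x$ to $x'$, and fix a compact segment of its interior. Every geodesic from a point close enough to $x$ to a point close enough to $x'$ contains this segment.
\end{lemma}

\proof By the Arzel\`a--Ascoli theorem and uniqueness, geodesics whose endpoints tend to $x$ and $x'$ converge to $\ga$. Apply (G1). \cq

The next lemma reduces $K$ locally to finitely many typical points with delays.

\begin{lemma}\label{gates}
Let $y\in\Omega$, and let $\ga_1,\ldots,\ga_m$ be $K$-geodesics representing the $m=m_K(y)$ germs. For all small $r>0$, every $K$-geodesic from $y$ agrees on $[0,3r]$ with some $\ga_j$, and the $\ga_j$ are disjoint on $]0,3r]$. Fix such an $r$ and set $p_j=\ga_j(r)$. There exist an open neighbourhood $U\subset B(y,r/2)$ of $y$, distinct points $b_1,\ldots,b_m\in\A\setminus U$ and constants $c_j$, such that
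$$u(w)=\min_{j}\,(D(w,b_j)+c_j),\qquad w\in U.$$
Say that $j$ is active at $w$ if it attains this minimum. For every $w\in U$:
\begin{description}
\item{\rm(a)} Each $K$-geodesic from $w$ passes through some $p_j$. For any such $j$, the index $j$ is active at $w$ and the germ is that of a geodesic from $w$ to $b_j$.
\item{\rm(b)} If $j$ is active at $w$, each geodesic from $w$ to $b_j$ has the germ of a $K$-geodesic.
\end{description}
\end{lemma}

\proof Suppose that $K$-geodesics $g_n$ have the germ of $\ga_j$ but leave $\ga_j$ at distinct times $t_n\to0$. Along a subsequence they converge, so by (G1) they eventually agree at time $u(y)/2$. By (G2) they then agree on $[0,u(y)/2]$, which is absurd. This and (G2) prove the first assertion.

By compactness and (G1), each $K$-geodesic from a point close to $y$ passes through some $p_j$. Next, $\ga_j$ restricted to $[0,2r]$ is the only geodesic between its endpoints, since any other would extend to a $K$-geodesic from $y$. By Lemma \ref{stable}, we can choose $U$, and $b_j\in\A$ close to $\ga_j(2r)$, so that all geodesics from $U$ to $b_j$ pass through $p_j$. Set $c_j=u(p_j)-D(p_j,b_j)$. Then, on $U$,
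$$D(\cdot,b_j)+c_j=D(\cdot,p_j)+u(p_j)\geq u,$$
with equality at $w$ exactly when some $K$-geodesic from $w$ passes through $p_j$. Properties (a) and (b) follow by exchanging the parts of the geodesics after $p_j$. \cq

We will also need to replace a distant target by a nearby one.

\begin{lemma}\label{offset}
Let $\ga$ be a geodesic from $y$ to $e\in\A\setminus\{y\}$. For all small $r>0$, there exist $v,w\in\A\cap B(y,r)\setminus\{y\}$ such that, with $\kappa=D(w,e)-D(w,v)$:
\begin{description}
\item{\rm(a)} $D(y,e)-D(y,v)=\kappa$.
\item{\rm(b)} Outside $B(y,r)$, $\ell_{we}-\ell_{wv}$ is the length measure of $\ga$.
\item{\rm(c)} If $y\notin\Skel(e)$, then for all $y'$ close to $y$ we have $D(y',e)-D(y',v)=\kappa$, and the geodesics from $y'$ to $e$ and to $v$ have the same germs.
\end{description}
\end{lemma}

\proof There are at most three geodesics from $y$ to $e$, and their germs differ. So for small $r$, the restriction of $\ga$ to $[0,r/2]$ is the only geodesic between its endpoints. Moreover $\ga(r/8)\notin\Skel(e)$. Let $q=\ga(r/4)$. By Lemma \ref{stable}, we can choose $v$ close to $\ga(r/2)$ and $w$ close to $\ga(r/8)$ so that $q$ lies on the geodesics from $w$ to $e$, from $w$ to $v$, and from all points near $y$ to $v$. If $y\notin\Skel(e)$, it also lies on the geodesics from all points near $y$ to $e$. Each of the differences in the statement then equals $D(q,e)-D(q,v)$, and the remaining assertions follow. \cq

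The last lemma of this section is known (see \cite{AKM}). We include the short proof.

\begin{lemma}\label{lower}
Let $a\in\A$ and let $O$ be a nonempty open set. Then $\dim(\Skel(a)\cap O)=2$, and some point of $O$ has three geodesics to $a$.
\end{lemma}

\proof We may take $a=\rho$. The second assertion holds because branching points are dense in $\T$. For rational $\theta\in\,]0,1[$, let $x_t$ be the image under $\Pi$ of the ancestor of $\pi(\theta\sigma)$ at height $t$, and let $W_t$ be its label. Given the tree, $W$ is a Brownian motion. By (B3),
$$D(x_t,x_{t'})\geq W_t+W_{t'}-2\min_{[t,t']}W,\qquad t<t'.$$
By Pitman's theorem, the right side is distributed as $\sqrt{t'-t}$ times the norm of a standard Gaussian vector in $\R^3$. Thus $\iint D(x_t,x_{t'})^{-\beta}dt\,dt'<\infty$ for $\beta<2$, and every nontrivial piece of the curve has dimension at least $2$ by Frostman's lemma. The curve lies in $\Skel$ except for its endpoints, and it enters $O$ for a suitable $\theta$. \cq

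\section{The main estimate}

Fix distinct points $a,b\in\A$. Let $S(a,b)$ be the set of all $y\notin\{a,b\}$ from which there start a geodesic to $a$ and a geodesic to $b$ that meet only at $y$. By (G3), $\dim S(a,b)\leq3$. We need the corresponding bound at every scale. Miller and Qian estimate stars by another method; we give a direct proof of the statement we use.

\begin{proposition}\label{box}
The intersection of $S(a,b)$ with any compact subset of $\mm\setminus\{a,b\}$ has upper box dimension at most $3$.
\end{proposition}

Let $H_r$ be the set of all $x$ such that $a$ and $b$ lie in the same component of $\mm\setminus\ov B(x,r)$. Every compact subset of $\mm\setminus\{a,b\}$ is contained in some $H_r$. For $\lambda$-almost every $x$, the geodesics from $x$ to $a$ and to $b$ are unique. Let $L(x)$ be the length of their common initial part.

\begin{lemma}\label{short}
For $r,\delta>0$, there is a random constant $C$ such that, for all $t>0$,
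$$\lambda\{x\in H_r:L(x)\leq t\}\leq Ct^{1-\delta}.$$
Here and below we take $\delta<1$.
\end{lemma}

\proof By Markov's inequality and the Borel--Cantelli lemma along dyadic $t$, it suffices to bound the $\N_0$-integral of $\sigma^{-1}\lambda\{x\in H_r:L(x)\leq t\}$ by $C_rt$, for $t<r/8$. By (B1), this integral equals $\N_0(\rho\in H_r,\,L(\rho)\leq t)$, where now $a=\pp(0)$ and $b=\pp(s)$, with $s$ uniform on $[0,\sigma]$.

We argue on the latter event. The simple geodesics from $0$ and from $s$ agree below the larger of the two minima of $Z$ over $[0,s]$ and $[s,\sigma]$. So both minima are at most $Z_*+t$. By (B3), all labels on the segment from $\pi(0)$ to $\pi(s)$ exceed $Z_*+r$. Let $j$ be the integer with $-(j+1)t<Z_*\leq-jt$, and set $h_j=-jt+r/2$. Then $h_j<-r/4$, and the labels on the segment exceed $h_j$. Thus $s$ belongs to no excursion below $h_j$, and the two minima are attained in different excursions. After shifting, at least two excursions below $h_j$ have their minimum in $]-\frac r2-t,-\frac r2+t]$, and none has a lower minimum.

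By (B4), for fixed $j$, the conditional probability of this last event is at most $(C{\cal Z}_{h_j}t)^2\exp(-c{\cal Z}_{h_j})$, with $c,C>0$ depending only on $r$. This is at most $C't^2{\bf 1}\{{\cal Z}_{h_j}>0\}$. Summing over $j$ gives the bound $C't^2\sum_{h_j<-r/4}3/(2h_j^2)\leq C_rt$. \cq

\noindent{\bf Proof of Proposition \ref{box}:} Fix $r,\delta>0$. The constants $c,C$ below are random but do not depend on $\ve$ or $t$. By (B2), choose $c$ small so that, in the codings rooted at $a$ and at $b$, and for all $t\leq r$, every time interval of length at most $ct^{4+\delta}$ has an image under $\pp$ of diameter less than $t/8$.

Let $0<\ve<r/2$. For $y\in S(a,b)\cap H_{2r}$, choose geodesics $\alpha$ to $a$ and $\beta$ to $b$ that meet only at $y$. Let $\tau$ be the largest number in $[\ve,r/2]$ such that
$$D(\alpha(\tau),b)=D(\alpha(\ve),b)-(\tau-\ve).$$
For $t=2^j\ve\leq r/2$, $j\geq0$, let $Y_t$ be the set of those $y$ for which $t\leq\tau<2t$.

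\smallskip
\noindent{\it Step 1: $Y_t$ can be covered by $Ct^{-3-2\delta}$ balls of radius $2t$.} We may assume $t<r/8$. Let $y\in Y_t$. In the coding rooted at $a$, $\alpha$ is the simple geodesic from some time $s_0$. Let $s\in[s_0,s_0+ct^{4+\delta}]$ and $x=\pp(s)$. Then $D(x,y)<t/8$, so $x\in H_r$. The labels on $[s_0,s]$ exceed $Z_{s_0}-t/8$, so the simple geodesic from $s$ passes through $\alpha(\tau)$ and then follows $\alpha$. By the maximality of $\tau$, no geodesic to $b$ follows $\alpha$ during a time interval $[\tau,\tau']$ with $\tau'>\tau$. Hence $L(x)\leq D(x,\alpha(\tau))\leq3t$ for almost every such $s$.

Thus $B(y,t)$ contains a volume at least $ct^{4+\delta}$ of the set $\{x\in H_r:L(x)\leq3t\}$. By Lemma \ref{short}, a $2t$-separated subset of $Y_t$ has at most $Ct^{-3-2\delta}$ points.

\smallskip
\noindent{\it Step 2: if $t\geq16\ve$, then $Y_t$ is close to a small part of $\Skel(b)$.} We now use the coding rooted at $b$. Divide the time circle into intervals of equal length between $\frac c2t^{4+\delta}$ and $ct^{4+\delta}$. Let $\T_t$ be the subtree spanned by the images of the division times, and $R_t=\Pi(\T_t)$.

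If $z\notin R_t$, all geodesics from $z$ to $b$ agree from time $t/8$ on. Only the case $z=\Pi(v)\in\Skel(b)$ needs an argument. Then $\T_t$ lies in one component of $\T\setminus\{v\}$, whose preimage under $\pi$ is an open arc of the circle containing all division times. So $\pp^{-1}(z)$ lies in a single interval of the division. On this interval the labels vary by less than $t/8$, which gives the assertion.

We claim that $D(y,R_t)\leq\ve$ for $y\in Y_t$. Otherwise $\alpha([0,\ve])$ avoids $R_t$. Set $h=D(y,b)-t/2$. For $z\in\alpha([0,\ve])$, all geodesics from $z$ to $b$ then contain the same point $\Phi(z)$ at distance $h$ from $b$. By compactness and (G1), $\Phi$ is locally constant, hence constant. Now $\Phi(y)=\beta(t/2)$. On the other hand, some geodesic from $\alpha(\ve)$ to $b$ follows $\alpha$ up to $\alpha(\tau)$, and $t/2+2\ve\leq\tau$. So $\Phi(\alpha(\ve))$ lies on $\alpha$. This is impossible, since $\alpha$ and $\beta$ meet only at $y$.

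\smallskip
\noindent{\it Step 3: counting.} The tree $\T_t$ is the union of one segment for each interval $J$ of the division. This segment is contained in $\pi(J)$ and has length at most $Ct^2$, by (B2). Again by (B2), its image under $\Pi$ can be covered by $Ct^2\ve^{-2-\delta}$ balls of radius $\ve$. If $\pp(J)$ meets a ball $B(x,3t)$, it is contained in $B(x,4t)$. By the volume bound in (B2), this happens for at most $Ct^{-2\delta}$ intervals $J$. So, for $t\geq16\ve$, Steps 1 and 2 show that $Y_t$ can be covered by
$$Ct^{-3-2\delta}\cdot t^{-2\delta}\cdot t^2\ve^{-2-\delta}\leq C\ve^{-3-5\delta}$$
balls of radius $2\ve$. For $t<16\ve$, Step 1 gives the same bound with radius $32\ve$. There are $O(\log(1/\ve))$ values of $t$, and $\delta$ is arbitrary. \cq

\section{Uniform estimates for interfaces}

\subsection{Perturbing the metric}

A {\it distance form} is a random variable $F=\sum_{i<j\leq n}\theta_{ij}D(a_i,a_j)$, with deterministic integer coefficients. We associate with it the signed measure $\mu_F=\sum\theta_{ij}\ell_{a_ia_j}$.

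\begin{lemma}\label{transv}
Fix distance forms $F_1,\ldots,F_k$ in $a_1,\ldots,a_n$, a number $R>0$, and a possibly empty set $I\subset\{1,\ldots,n\}$. Let $N\subset\R^k$ be a function of the metric spaces $(B(a_i,R),D)$, $i\in I$, marked with those of $a_1,\ldots,a_n$ that they contain. Assume that $N$ is almost surely Lebesgue null, and that the event $\{(F_1,\ldots,F_k)\in N\}$ is measurable. Almost surely, if the restrictions of $\mu_{F_1},\ldots,\mu_{F_k}$ to the complement of $\bigcup_{i\in I}\ov B(a_i,3R)$ are linearly independent, then $(F_1,\ldots,F_k)\notin N$.
\end{lemma}

\proof By (W), we may argue under ${\bf Q}(dD,d\lambda)\lambda(da_1)\cdots\lambda(da_n)$. The maps in (W), acting trivially on the $a_i$, preserve the null sets of this measure. The measures $\mu_{F_l}$ have no atoms. So, under the independence assumption, we can find $\varphi_1,\ldots,\varphi_k$ in a fixed countable family of smooth functions with compact support in $\C\setminus\{0,1\}$, such that
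\begin{equation}\label{det}
\hbox{their supports avoid }\bigcup_{i\in I}\ov B(a_i,3R),\quad\hbox{and}\quad\det\Big(\int\varphi_l\,d\mu_{F_{l'}}\Big)_{l,l'}\neq0.
\end{equation}
Fix such functions. Let $E$ be the event where the geodesics between $a_1,\ldots,a_n$ are unique, (\ref{det}) holds and $(F_1,\ldots,F_k)\in N$. It suffices to prove that $E$ is null.

Fix a sample for which $N$ is null. For $t\in\R^k$, put $t\cdot\varphi=\sum t_l\varphi_l$ and $D_t=e^{t\cdot\varphi}\cdot D$. Let $F(t)\in\R^k$ be the vector of the forms computed with $D_t$. Let $T$ be the set of all $t$ for which the transformed sample belongs to $E$.

If $t\in T$, passing from $D_t$ to $D$ does not change the lengths of paths inside the balls of radius $3R$. A path that joins two points of $B(a_i,R)$ and leaves $B(a_i,3R)$ is longer than $2R$ for both metrics. So the marked balls of radius $R$, and hence the set $N$, are the same for $D_t$ and $D$. Therefore $T\subset F^{-1}(N)$.

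The functions $t\mapsto D_t(a_i,a_j)$ are locally Lipschitz. Let $t\in T$ be a point where they are all differentiable, and let $\ell$ be the $D_t$-length measure of the $D_t$-geodesic from $a_i$ to $a_j$. Then
$$D_{t'}(a_i,a_j)\leq\int e^{(t'-t)\cdot\varphi}\,d\ell,$$
with equality at $t'=t$. So the gradient at $t$ is $(\int\varphi_l\,d\ell)_l$. By (\ref{det}), the Jacobian of $F$ is nonzero almost everywhere on $T$. By the area formula, it vanishes almost everywhere on $F^{-1}(N)$. Hence $T$ is Lebesgue null. By Fubini's theorem, the preimage of $E$ under the map in (W) associated with $t\cdot\varphi$ is null for some $t$. Thus $E$ is null. \cq

In our applications, the event $\{(F_1,\ldots,F_k)\in N\}$ is built from Borel conditions by countable unions and intersections and by existential quantifiers over points and paths. It is therefore analytic, and measurable for the completed $\sigma$-field. Each application involves countably many choices of indices and rational parameters, and we use the lemma for all of them at once.

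\subsection{All delays simultaneously}

\begin{proposition}\label{levels}
Let $a,b\in\A$ be distinct, and $f=D(\cdot,a)-D(\cdot,b)$. For $c\in\R$, let $\Gamma(c)$ be the set of all $y\notin\{a,b\}$ such that $f(y)=c$ and some geodesics from $y$ to $a$ and to $b$ have different germs. Almost surely, $\dim\Gamma(c)\leq2$ for every $c\in\R$.
\end{proposition}

\proof Fix a rational $\delta>0$ and an integer $k>2/\delta$. We first construct the null sets to which Lemma \ref{transv} will be applied.

\smallskip
\noindent{\it Step 1: a null set of shifts.} Take rationals $0<R'<R/4$. For $1\leq j\leq k$, take $o_j\in\A$ and distinct points $v_j,v'_j\in\A$ in $B(o_j,R/2)\setminus\ov B(o_j,R')$. (If the chosen indices do not satisfy these conditions, we set $N=\varnothing$.) Put
$$\Sigma_j=S(v_j,v'_j)\cap B(o_j,R'),\qquad g_j=D(\cdot,v_j)-D(\cdot,v'_j).$$
Let $E_{j,n}$ be the union of those closed dyadic intervals of length $2^{-n}$ whose preimage under $g_j$ contains at least $2^{n(2+\delta)}$ points of $\Sigma_j$ at mutual distances larger than $2^{-n}$. Set $E_j=\liminf_nE_{j,n}$. Since Hausdorff dimension is at most lower box dimension,
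\begin{equation}\label{heavy}
\dim(\Sigma_j\cap\{g_j=e\})>2+\delta\quad\Longrightarrow\quad e\in E_j.
\end{equation}
Define
$$N=\{\kappa\in\R^k:\hbox{there exists }c\in\R\hbox{ with }c-\kappa_j\in E_j\hbox{ for all }j\}.$$
Geodesics between points of $B(o_j,R/2)$ stay in $B(o_j,R)$. So $N$ is a function of the marked balls $B(o_j,R)$.

We check that $N$ is null. By Proposition \ref{box}, a $2^{-n}$-separated subset of $\Sigma_j$ has at most $C2^{n(3+\delta/2)}$ points. Since $g_j$ is $2$-Lipschitz, the preimages of two different dyadic intervals whose indices agree modulo $4$ are more than $2^{-n}$ apart. So $E_{j,n}$ consists of at most $4C2^{n(1-\delta/2)}$ intervals, and its $2^{-n}$-neighbourhood has measure $O(2^{-n\delta/2})$. Fix $M>0$, and round $c$ to a multiple of $2^{-n}$. We see that the set of $\kappa$ for which some $c\in[-M,M]$ satisfies $c-\kappa_j\in E_{j,n}$ for all $j$ has measure $O(2^{n-nk\delta/2})$. This tends to $0$. By Fatou's lemma, $N$ is null.

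\smallskip
\noindent{\it Step 2: an exceptional delay gives a point of $N$.} Suppose that $\dim\Gamma(c)>2+\delta$ for some $c$. Remove from $\Gamma(c)$ the sets $\Skel(a)$ and $\Skel(b)$ and all interior points of geodesics. By (G4), the remaining set $\Gamma'$ still has dimension larger than $2+\delta$. The points of $\Gamma'$ having a neighbourhood in $\Gamma'$ of dimension at most $2+\delta$ form a set of dimension at most $2+\delta$, by separability. So we can choose distinct points $y_1,\ldots,y_k\in\Gamma'$ all of whose neighbourhoods in $\Gamma'$ have dimension larger than $2+\delta$.

Let $\alpha_j$ and $\beta_j$ be the unique geodesics from $y_j$ to $a$ and $b$. They meet only at $y_j$: otherwise, following $\beta_j$ and then $\alpha_j$ would give a second geodesic to $a$. Since $y_j$ is not interior to any geodesic, there is $\eta>0$ such that $D(y_j,\alpha_i\cup\beta_i)>2\eta$ whenever $i\neq j$.

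Take a small rational $R<\eta/10$, and apply Lemma \ref{offset} with $r=R/4$ to $\alpha_j$ and to $\beta_j$. This gives points $v_j$ and $v'_j$, which are distinct by part (c) of that lemma, and two distance forms. Let $F_j$ be the first form minus the second. Then $f=g_j+F_j$ near $y_j$. Outside $B(y_j,R/4)$, the measure $\mu_{F_j}$ is the length measure of $\alpha_j$ minus that of $\beta_j$. Choose $R'$ and $o_j$ so that $y_j\in B(o_j,R')$, and so that $\ov B(o_j,R')$ avoids $v_j,v'_j$ and lies in the neighbourhoods given by Lemma \ref{offset}(c).

Let $y\in\Gamma'\cap B(o_j,R')$. By Lemma \ref{offset}(c), the geodesics from $y$ to $v_j$ have a single germ, and so do those to $v'_j$, and these two germs differ. As above, this implies $y\in S(v_j,v'_j)$. Hence
$$\Gamma'\cap B(o_j,R')\subset\Sigma_j\cap\{g_j=c-F_j\}.$$
By (\ref{heavy}), $c-F_j\in E_j$ for all $j$, so $(F_1,\ldots,F_k)\in N$.

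However, the arc $\alpha_j([\eta/2,\eta])$ avoids all the balls $\ov B(o_i,3R)$, and $\mu_{F_j}$ is the only one of the $k$ measures that does not vanish on it. The measures are thus linearly independent outside these balls. This contradicts Lemma \ref{transv}. Since $\delta$ is arbitrary, the proof is complete. \cq

\subsection{Forks and ties}

\begin{lemma}\label{cycle}
Let $K$ be closed and $k\geq1$. There are no distinct forks $z_1,\ldots,z_k$, with $K$-geodesics $g_j,g'_j$ from $z_j$ having different germs, such that $g'_{j-1}$ and $g_j$ have a common interior point $q_j$ for every $j$ modulo $k$.
\end{lemma}

\proof Suppose that they exist. We may assume that $g'_{j-1}$ follows $g_j$ after $q_j$. Let $q'_j$ be an interior point of $g_j$ after $q_j$. Take a $K$-geodesic passing through $z_j$ at a positive time, and an interior point $x_j$ of it before $z_j$. Consider the paths that go from $x_j$ to $z_j$ and then follow $g_j$ to $q'_j$, or $g'_j$ to $q'_{j+1}$. They lie in the interior of $K$-geodesics, so each is the only geodesic between its endpoints. This already excludes $k=1$.

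By Lemma \ref{stable}, choose $w_j,b_j\in\A$ close to $x_j$ and $q'_j$, so that the geodesic from $w_j$ to $b_j$ follows $g_j$ from $z_j$ to $q_j$, and the geodesic from $w_j$ to $b_{j+1}$ follows $g'_j$ from $z_j$ to $q_{j+1}$. Set
$$F=\sum_j\big(D(w_j,b_j)-D(w_j,b_{j+1})\big).$$
The contributions of the parts before the $z_j$ and after the $q_j$ cancel, both in $F$ and in $\mu_F$. So $F=\sum_j(u(q_{j+1})-u(q_j))=0$. Now choose $j$ with $u(z_j)$ maximal. The geodesics $g_i,g'_i$ with $i\neq j$ avoid $z_j$. So near $z_j$, $\mu_F$ is the difference of the length measures of $g_j$ and $g'_j$, and $\mu_F\neq0$. This contradicts Lemma \ref{transv} for the single form $F$, with $I=\varnothing$ and $N=\{0\}$. \cq

\begin{corollary}\label{finite}
The forks of $K$ have no accumulation point in $\Omega$.
\end{corollary}

\proof Let $U$ be as in Lemma \ref{gates}. From a fork in $U$ start two $K$-geodesics with different germs, passing through some $p_i$ and $p_j$. By Lemma \ref{cycle} with $k=1$ and $k=2$, we have $i\neq j$, and each pair $\{i,j\}$ arises from at most one fork. \cq

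Say that a pair of different germs at $y$ is {\it tied} if they are the germs of two geodesics from $y$ to the same point of $\A$.

\begin{lemma}\label{ties}
At a $4$-star, at most one pair of germs is tied.
\end{lemma}

\proof Let $y$ be a $4$-star with two different tied pairs, represented by $(\ga_1,\ga_2)$ and $(\ga_3,\ga_4)$. Choose $\eta>0$ so that any two of these geodesics either agree on $[0,\eta]$ or are disjoint on $]0,\eta]$. Take a small rational $R<\eta/10$ and a point $o\in\A\cap B(y,R/4)$. Lemma \ref{offset}, applied to $\ga_i$ with $r=R/4$, gives a point $v_i$ and a distance form $\kappa_i$. Put $F_1=\kappa_2-\kappa_1$, $F_2=\kappa_4-\kappa_3$ and
$$G=\big(D(\cdot,v_1)-D(\cdot,v_2),\ D(\cdot,v_3)-D(\cdot,v_4)\big).$$
Then $G(y)=(F_1,F_2)$. Let $N$ be the image under $G$ of the set of $4$-stars in $B(o,R)$. It is a function of the marked ball $B(o,R)$. It is null in $\R^2$ by (G3), since $G$ is Lipschitz. As the two pairs of germs differ, $\mu_{F_1}$ and $\mu_{F_2}$ are linearly independent on $B(y,\eta)\setminus\ov B(o,3R)$. This contradicts Lemma \ref{transv}. \cq

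\section{The branches of the cut locus}

Fix $K$ and $y\in\Omega$, and keep the notation of Lemma \ref{gates}. Let $n=m_K(y)+i_K(y)$. Represent the $n$ germs by arcs from $y$ that are otherwise disjoint, called {\it arms}. The outgoing arms are the arcs $\ga_j([0,r])$. By the Schoenflies theorem and Corollary \ref{finite}, there is an open disc $\Delta\subset U$ around $y$, containing no fork other than possibly $y$, with a chart in which the arms cut $\Delta$ along $n$ radii. We take $\Delta$ small enough to avoid the far endpoints of the arms. The arms divide $\Delta$ into $n$ sectors. When $n=1$ we cut $\Delta$ open along the arm, so that the sector still has two different sides.

\begin{proposition}\label{local}
There are arbitrarily small neighbourhoods $V=Q_1\cup\cdots\cup Q_n$ of $y$, where $Q_l$ is a neighbourhood of $y$ in the $l$-th closed sector, such that:
\begin{description}
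\item{\rm(a)} $C_l=\Cut(K)\cap Q_l\setminus\{y\}$ is arcwise connected, lies in the open sector, and $C_l\cup\{y\}$ contains an arc $J_l$ starting from $y$.
\item{\rm(b)} Any arc in $\Cut(K)\cup\{y\}$ starting from $y$ contains all points of some $J_l$ that are close enough to $y$.
\item{\rm(c)} $m_K\leq3$ on $V\setminus\{y\}$.
\end{description}
\end{proposition}

\proof Since $\Delta\setminus\{y\}$ contains no fork, we have the following property.
\begin{description}
\item{$(*)$} A point of $\Delta\setminus\{y\}$ that is interior to a $K$-geodesic is not in $\Cut(K)$. All $K$-geodesics from such a point agree as long as they stay in $\Delta\setminus\{y\}$.
\end{description}
This applies in particular to the points of the arms. Fix an open sector $\Sigma$, and call its two sides left and right.

\smallskip
\noindent{\it Step 1: colouring the geodesics.} Let $\theta>0$ be small. By compactness and (G1), every $K$-geodesic from a point close enough to $y$ passes through some $\ga_j(\theta)$. So a $K$-geodesic from $w\in\Sigma$ reaches a side of $\Sigma$ in a time that tends to $0$ uniformly as $w\to y$. The first point of contact is not $y$, since there is no incoming germ inside $\Sigma$. We call the geodesic left or right according to the side of first contact. A $K$-geodesic starting on a side, away from $y$, gets the colour of that side.

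Let $P$ be a small neighbourhood of $y$ in the closed sector, itself a sector in the chart, on which the colours are defined. Let $A_L$ and $A_R$ be the sets of points of $P\setminus\{y\}$ from which a left, respectively right, geodesic starts. They cover $P\setminus\{y\}$, and we claim that they are closed in this set. Let $w_i\to w$, and let $K$-geodesics $g_i$ from $w_i$ converge to $g$. If $w\in\Sigma$, then by (G1) the $g_i$ eventually contain a segment of $g$ ending at its first contact, and they stay in $\Sigma$ before this segment. So they have the colour of $g$. If $w$ is on a side, then $g$ follows the arm by $(*)$. By (G1), the $g_i$ reach the arm arbitrarily close to $w$, so they eventually have the colour of that side. This proves the claim.

Let $w\in A_L\cap A_R$. Then $w\in\Sigma$. Take a left and a right geodesic from $w$, stopped at their first contacts. By $(*)$ they meet only at $w$. So $w\in\Cut(K)$, and the two geodesics form a cross-cut $\chi(w)$ of the sector which meets $\Cut(K)$ only at $w$. These cross-cuts shrink to $y$ as $w\to y$.

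\smallskip
\noindent{\it Step 2: the arc.} By connectedness, every small circular arc joining the two sides meets $A_L\cap A_R$. Choose $y'\in A_L\cap A_R$ so close to $y$ that the closed Jordan domain $Q$ cut off by $\chi(y')$, with $y$ on its boundary, lies in $P$. Set
$$J=(A_L\cap A_R\cap Q)\cup\{y\}.$$
The set $J$ is compact. Its complement in $Q$ is the disjoint union of the relatively open sets $O_L=Q\setminus(A_R\cup\{y\})$ and $O_R=Q\setminus(A_L\cup\{y\})$. The set $\partial Q\setminus\{y,y'\}$ consists of two open arcs $\partial_L\subset O_L$ and $\partial_R\subset O_R$, and both avoid $\Cut(K)$ by $(*)$. Since $J$ separates $\partial_L$ from $\partial_R$ in the disc $Q$, it contains a continuum $J'$ through $y$ and $y'$.

Let $w\in J\setminus\{y,y'\}$. The left half of $\chi(w)$ runs in $O_L$ after time $0$ until it meets $\partial Q$, which it therefore does in $\partial_L$. Likewise the right half first meets $\partial Q$ in $\partial_R$. This gives a cross-cut of $Q$ that separates $y$ from $y'$ and meets $J$ only at $w$. So $w$ belongs to $J'$ and disconnects it. Thus $J=J'$ is a continuum with at most two non-cut points, hence an arc from $y$ to $y'$ \cite[Theorem 6.17]{Na}.

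An arc from $y$ in $\Cut(K)\cup\{y\}$ avoids the arms, so it starts into a single sector. If this sector is $\Sigma$, the arc must cross $\chi(w)$, and so contain $w$, for every $w\in J$ close to $y$. This proves (b).

\smallskip
\noindent{\it Step 3: the rest of the cut locus.} If the left side lies on an outgoing arm, let $j$ be the index of this arm. Otherwise let $j=1$. A left geodesic can be continued from its first contact along the arm, through $y$ if the arm is incoming, and then along $\ga_j$. This gives a $K$-geodesic through $p_j$. By Lemma \ref{gates}(a), the germ of a left geodesic is that of a geodesic to $b_j$, and $j$ is active on $A_L$. With Lemma \ref{gates}(b), we get
$$\Cut(K)\cap O_L=\Skel(b_j)\cap O_L.$$

Let $w$ belong to this set. Follow an arc of $\Skel(b_j)$ from $w$ to a point outside $\Delta$, until it first leaves $O_L\setminus\partial_L$. Up to this time it stays in $\Cut(K)\setminus J$. The exit point is not in $\partial_L$, which avoids $\Skel(b_j)$ by the last display. So it belongs to $J$. It is not $y$, because the arc cannot cross the small cross-cuts $\chi(w')$, $w'\in J\setminus\{y\}$, that separate $w$ from $y$. Hence $w$ is joined to $J\setminus\{y\}$ within $\Cut(K)\cap Q\setminus\{y\}$. The same holds for $O_R$, with some index $j'$. This proves (a).

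Finally, at a point of $Q\setminus\{y\}$, every germ of a $K$-geodesic is the germ of a geodesic to $b_j$ or to $b_{j'}$. Four such germs would contain two different tied pairs, contrary to Lemma \ref{ties}. This proves (c). \cq

\section{The main results}

\noindent{\bf Proof of Theorem \ref{main}:} (i) The set $\Omega$ is covered by countably many sets $U$ as in Lemma \ref{gates}. At a point $w\in\Cut(K)\cap U$, there are geodesics with different germs to points $b_i$ and $b_j$, where $i$ and $j$ are active. If $i=j$, then $w\in\Skel(b_i)$. Otherwise $w$ belongs to the set $\Gamma(c_j-c_i)$ associated with $(b_i,b_j)$. So $\dim\Cut(K)\leq2$ by Proposition \ref{levels}.

Conversely, the sets where a given index is active form a finite cover of $U$ by relatively closed sets. So every nonempty open $O\subset\Omega$ contains a nonempty open set $O'$ on which some index $j$ is active. On $O'$, the function $m_K$ is at least the number of geodesics to $b_j$. Lemma \ref{lower} gives the lower bound, and also shows that $\{m_K\geq3\}$ is dense in $\Omega$.

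(ii) This follows from parts (a) and (b) of Proposition \ref{local}.

(iv) If $y\in\Cut(K)$, then $\Cut(K)\cap V$ is arcwise connected for the neighbourhoods $V$ of Proposition \ref{local}. This gives local arcwise connectedness. Next, suppose that a Jordan curve in $\Cut(K)$ has a side that does not meet $K$. A $K$-geodesic from a point on this side meets the curve at an interior time, and hence at a fork.

The two remaining assertions are proved together. Either let $C=\Cut(K)$ and $\Omega_0=\Omega$, or fix a fork $z$ and let $C=\Cut(K)\setminus\{z\}$ and $\Omega_0=\{u>u(z)\}$. Call a point of $\Omega_0$ regular if it has a neighbourhood that meets only one arc component of $C$. We claim that all points of $\Omega_0$ are regular.

If not, $u$ attains its maximum over the irregular points at some $y$, since they form a closed subset of $\Omega_0$. Apply Proposition \ref{local} at $y$, with $V\subset\Omega_0$. As $y$ is irregular, $y\notin\Cut(K)$, and the sets $C_l$ are not all in the same arc component of $C$. There is only one outgoing arm. So some incoming arm lies between two sectors whose sets $C_l$ belong to different arc components. Since $\Cut(K)$ is dense, the points of this arm close to $y$ are in the closure of both sets. They are therefore irregular, and $u$ is larger there than at $y$. This contradiction proves the claim.

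In the first case, the claim and the density of $\Cut(K)$ attach to each point of $\Omega$ an arc component of $\Cut(K)$, in a locally constant way. So each component of $\Omega$ meets exactly one arc component. In the second case, apply Proposition \ref{local} at $z$ and choose an incoming arm. Its points are regular, so the arcs $J_l$ and $J_{l'}$ of the two adjacent sectors are joined by an arc of $\Cut(K)\setminus\{z\}$. The union of these three arcs contains a Jordan curve through $z$.

(iii) The first assertion follows from Corollary \ref{finite} and Proposition \ref{local}(c). Together with the proof of (i), it shows that $\{m_K=3\}$ is dense in $\Omega$. Apart from the countably many forks, $\Omega$ is covered by countably many open discs contained in $\Omega$ and containing no fork. In such a disc, $\Cut(K)$ contains no Jordan curve by (iv), and it has countably many arc components. A uniquely arcwise connected, locally arcwise connected metric space is homeomorphic to a real tree \cite{MO}. A separable real tree has countably many branching points. By (ii), $\{m_K\geq3\}$ is therefore countable. \cq

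\noindent{\bf Proof of Theorem \ref{points}:} We start with an observation. Let $z$ be a fork of $\{x\}$. By Corollary \ref{finite}, some geodesic to $x$ has an interior point $w$ before $z$ such that it contains no fork from $w$ up to, but excluding, $z$. Then all geodesics from $w$ to $x$ pass through $z$. By compactness and (G1), so do all geodesics to $x$ from points in some open neighbourhood $O_z$ of $w$. Each point of $O_z$ is thus joined to $x$ by several geodesics, which may be continued after $z$ by any geodesic from $z$ to $x$.

(i) Since $O_z$ meets $\A$, we have $X\subset\bigcup_{a\in\A}\Skel(a)$. Conversely, if $x\in\Skel(a)$, two distinct geodesics from $a$ to $x$ agree near $a$, and they separate at a fork of $\{x\}$. Hence $X=\bigcup_{a\in\A}\Skel(a)$, and Lemma \ref{lower} applies.

(ii) If there is no fork, distinct geodesics from a point $y$ to $x$ have different germs. Their number is then $m_{\{x\}}(y)$, and $i_{\{x\}}=0$ on $\Cut(x)$. By Theorem \ref{main}(iv) and \cite{MO}, $\Cut(x)$ is homeomorphic to a real tree. In a real tree, the order at $y$ is the number of components of the complement of $y$. Theorem \ref{main}(ii) gives the result.

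(iii) In view of the observation and Theorem \ref{main}(iv), it remains to bound the number of forks. For each fork, choose two geodesics from it to $x$ with different germs at the fork. Their germs at $x$ define an edge in a graph whose vertices are the germs of geodesics from $x$. By Lemma \ref{cycle}, this graph has no loops, multiple edges or cycles. If it has at most three vertices, there are at most two forks. Otherwise $x$ is a $4$-star. By the observation, each edge is a tied pair, so there is at most one fork by Lemma \ref{ties}.

(iv) Every point of a cut locus is a $2$-star. Conversely, let $y$ be a $2$-star. For each of the finitely many germs at $y$, consider the set of endpoints of geodesics from $y$ with this germ. These sets are nonempty and cover $\mm\setminus\{y\}$. They are also closed in $\mm\setminus\{y\}$. Indeed, suppose that geodesics from $y$ with the same germ converge to a nontrivial geodesic $g$. By (G1) they eventually contain the midpoint of $g$. By (G2) they then agree with each other, and hence with $g$, up to this midpoint.

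Since $\mm\setminus\{y\}$ is connected, two of these sets have a common point $x$, and then $y\in\Cut(x)$. The set of $2$-stars has dimension $3$ by (G3). \cq

\noindent{\bf Remark.} The bound of two forks is attained. Let $x$ have three geodesics to $\rho$. Its three preimages divide the time circle into three arcs. The geodesics merge at the levels given by the minima of $Z$ over the two arcs that do not contain the global minimum. These levels differ, because local minima of $Z$ are distinct \cite[Lemma 3.1]{LGP}. The two merging points are forks of $\{x\}$.

\begin{thebibliography}{99}

\bibitem{AHS24} M. Ang, N. Holden, X. Sun, Integrability of SLE via conformal welding of random surfaces. {\it Comm. Pure Appl. Math.} 77 (2024). arXiv:2104.09477.

\bibitem{AKM} O. Angel, B. Kolesnik, G. Miermont, Stability of geodesics in the Brownian map. {\it Ann. Probab.} 45 (2017). arXiv:1502.04576.

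\bibitem{AHS17} J. Aru, Y. Huang, X. Sun, Two perspectives of the 2D unit area quantum sphere and their equivalence. {\it Comm. Math. Phys.} 356 (2017).

\bibitem{Cai} C. Cai, Closed response calculus and joint densities for the Liouville quantum gravity metric. arXiv:2609.27861.

\bibitem{Da} D. Dauvergne, The 27 geodesic networks in the directed landscape. arXiv:2302.07802.

\bibitem{Gw} E. Gwynne, Geodesic networks in Liouville quantum gravity surfaces. {\it Probab. Math. Phys.} 2 (2021).

\bibitem{GM} E. Gwynne, J. Miller, Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$. {\it Invent. Math.} 223 (2021).

\bibitem{LG10} J.-F. Le Gall, Geodesics in large planar maps and in the Brownian map. {\it Acta Math.} 205 (2010). arXiv:0804.3012.

\bibitem{LG13} J.-F. Le Gall, Uniqueness and universality of the Brownian map. {\it Ann. Probab.} 41 (2013).

\bibitem{LG22} J.-F. Le Gall, Geodesic stars in random geometry. {\it Ann. Probab.} 50 (2022). arXiv:2102.00489.

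\bibitem{LGP} J.-F. Le Gall, F. Paulin, Scaling limits of bipartite planar maps are homeomorphic to the 2-sphere. {\it Geom. Funct. Anal.} 18 (2008).

\bibitem{MO} J. C. Mayer, L. G. Oversteegen, A topological characterization of $\R$-trees. {\it Trans. Amer. Math. Soc.} 320 (1990).

\bibitem{Mi} G. Miermont, The Brownian map is the scaling limit of uniform random plane quadrangulations. {\it Acta Math.} 210 (2013).

\bibitem{MQ20} J. Miller, W. Qian, The geodesics in Liouville quantum gravity are not Schramm--Loewner evolutions. {\it Probab. Theory Related Fields} 177 (2020).

\bibitem{MQ} J. Miller, W. Qian, Geodesics in the Brownian map: strong confluence and geometric structure. {\it Mem. Amer. Math. Soc.} (2025). arXiv:2008.02242.

\bibitem{MS} J. Miller, S. Sheffield, Liouville quantum gravity and the Brownian map II: geodesics and continuity of the embedding. {\it Ann. Probab.} 49 (2021).

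\bibitem{Mou} M. Mourichoux, Constructing the Brownian sphere from a continuum random unicycle. arXiv:2511.08524.

\bibitem{My} S. B. Myers, Connections between differential geometry and topology I. Simply connected surfaces. {\it Duke Math. J.} 1 (1935).

\bibitem{Na} S. B. Nadler, {\it Continuum Theory: An Introduction}. Marcel Dekker, 1992.

\bibitem{ST} K. Shiohama, M. Tanaka, Cut loci and distance spheres on Alexandrov surfaces. {\it S\'emin. Congr.} 1, Soc. Math. France, 1996.

\end{thebibliography}

\end{document}
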